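\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\df}[1]{\textit{#1}}

\title[Compromise among any number of agents]{Compromise among any number of agents, without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compromise is a policy that maximizes the measure of the smallest of the agents' lower contour sets. Echenique and N\'u\~nez fully implement the compromise in subgame-perfect equilibrium when there are two agents and the problem is regular. I remove both restrictions. With two agents, their multimatum works in every problem. With $n\geq 3$ agents, a three-stage mechanism based on menus works in every problem, without transfers or lotteries. The least possible number of stages is two for two agents and three for more. For $n\geq 3$, simultaneous moves are unavoidable: any finite-horizon mechanism with perfect information can leave an agent with a utility of at most $1/n$ when almost $1-1/n$ is feasible for everyone.

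\medskip
\noindent\textbf{JEL Codes}: C72, D71, D72.

\noindent\textbf{Keywords:} Compromise, Subgame-perfect implementation, Veto power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation: \textsl{Tres faciunt collegium.}}

In the autumn of 43 BC, Octavian, Antony and Lepidus meet near Bononia to decide how Rome will be governed. Suppose that they want a fair settlement, and that they ask an arbitrator who knows nothing of their preferences to design the proceedings.

For two parties, \cite{EN} tell the arbitrator what to do. Score a policy, for each party, by the fraction of all policies that the party finds no better. Call the policy a \df{compromise} if it makes the lowest score as high as possible. Then run the \df{multimatum}: one party offers a menu, and the other either picks from it or answers with a final menu that is at least as large. Their main result (Theorem~2 of their paper) is that the subgame-perfect outcomes are exactly the compromises, provided that the problem is \df{regular}, which means that nobody is locally satiated at a compromise.

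The definition of a compromise makes equally good sense for three, but the procedure meets an obstacle. If Lepidus ranks policies in the opposite order to the other two, the compromise gives him a score of $1/2$. If the three move in turn, he can be sure of this only if he is able to veto half of all policies. The same goes for each of his colleagues, and three such vetoes can leave nothing to choose.

A different observation provides the way out. No policy gives everyone a score above $t$ exactly when the parties' worst sets of measure $t$ \emph{cover} the policy space. So the arbitrator can ask for a cover by sets of equal measure, and give each party the right to propose a policy from his own set. If the sets are too small, some party's set contains a policy that he prefers to policies outside it. Because the sets cover the space and have equal measure, anyone can put that party to the test in at most two steps.

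\subsection*{Contribution.}

The \emph{main result} (Theorem~\ref{th:main}) is that the compromise is fully implementable for every number of agents, with no regularity assumption. For two agents the mechanism is the multimatum itself. For three or more it is a three-stage mechanism that I call the \df{assembly}. \cite{EN} single out the restriction to two agents as the chief limitation of their work, and leave the general case open.

Two further results show that the form of the assembly cannot be much simpler. Theorem~\ref{th:stages} determines the least number of stages for every $n$. Theorem~\ref{th:PI} turns the obstacle described above into an impossibility result: with three or more agents, mechanisms with perfect information cannot even approximate the compromise.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:app} gives two applications, the second of which leads to the implementation of efficient refinements such as leximin. Section~\ref{sec:disc} discusses earlier work, Section~\ref{sec:conc} concludes, and Section~\ref{sec:proofs} contains the proofs.

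\section{Model}\label{sec:model}

\subsection{Preferences in metric spaces}

The environment is that of \cite{EN}, with $n\geq 2$ agents. The outcome space $X$ is a compact and connected metric space. It carries a non-atomic Borel probability measure $\nu$ with full support.

A complete and transitive relation on $X$ is an \df{admissible preference} if its upper and lower contour sets are closed and its indifference sets are $\nu$-null. Null sets have empty interior, so these are the continuous preferences with ``thin indifference curves'' of \cite{EN}. I assume that an admissible preference exists, as otherwise there is nothing to implement.

\subsection{Canonical utility representation}

Let $L_i(x)=\{y\in X:x\succeq_i y\}$. The \df{canonical utility} of agent $i$ is $u_i(x)=\nu(L_i(x))$. It is a continuous representation of $\succeq_i$, and it is uniformly distributed on $[0,1]$ under $\nu$ (Lemma~\ref{lem:canon}). A \df{profile} is a list $u=(u_1,\dots,u_n)$ of canonical utilities of admissible preferences. An outcome $x$ is \df{ideal} for $i$ if $u_i(x)=1$. I write $\{u_i\leq t\}$ for $\{x\in X:u_i(x)\leq t\}$, and likewise for other conditions.

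\subsection{The compromise solution}

\begin{definition}
The \df{value} of a profile $u$ is
\[
v(u)=\max_{x\in X}\ \min_{1\leq i\leq n} u_i(x).
\]
The maximizers are the \df{compromises}, and $C(u)$ denotes the set of them.
\end{definition}

I write $v$ when the profile is clear. The sets $\{u_i\leq v\}$ cover $X$ and each has measure $v$, so $v\geq 1/n$.

A profile is \df{regular} if no compromise is a local maximum of any $u_i$. Regularity fails, for instance, whenever the agents have a common ideal outcome. It is not assumed anywhere below.

\subsection{Mechanisms}

A \df{mechanism with $K$ stages} is an extensive game form in which play ends after at most $K<\infty$ stages with an outcome in $X$. In each stage one or more agents act simultaneously, having observed all earlier actions. There are no chance moves. The mechanism has \df{perfect information} if a single agent acts at each history.

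As in \cite{EN}, strategies are pure. \df{Equilibrium} means subgame-perfect Nash equilibrium. A mechanism \df{implements} a correspondence $f$ if, at every profile $u$, its set of equilibrium outcomes equals $f(u)$.

\section{Main Result}\label{sec:main}

\begin{definition}[\citealp{EN}]
Let $n=2$. In the \df{multimatum}, Agent 1 offers a non-empty closed set $A_1\subseteq X$. Agent 2 either picks the outcome from $A_1$, or counters with a non-empty closed set $A_2$ such that $\nu(A_2)\geq\nu(A_1)$. After a counteroffer, Agent 1 picks the outcome from $A_2$.
\end{definition}

For $n\geq 3$, a \df{draft} is a list $(x,D_1,\dots,D_n)$, where $x\in X$ and the \df{menus} $D_i$ are closed sets with
\[
D_1\cup\dots\cup D_n=X,\qquad \nu(D_1)=\dots=\nu(D_n).
\]
The common measure is the \df{level} of the draft. A draft entitles each agent to replace an outcome outside his menu with one inside it. Thus the \df{replacements} for $a$ available to $i$ are
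\begin{equation}\label{eq:R}
R_i(a)=D_i\ \text{ if } a\notin D_i,\qquad R_i(a)=\emptyset\ \text{ if } a\in D_i.
\end{equation}

\begin{definition}
Let $n\geq 3$. The \df{assembly} has three stages. In each stage, the agents simultaneously submit ballots. The ballot of agent $i$ consists of a vote, an outcome $y_i\in X$ and a non-negative integer. A vote is either a \df{motion} or the word ``object.'' In stage 1 the motions are the drafts. In later stages they are ``uphold'' and ``concede.'' A motion \df{carries} if it gets at least $n-1$ votes; at most one motion can do so.
\begin{enumerate}
\item In any stage, if no motion carries, the game ends with $y_i$, where $i$ is the agent with the highest integer (ties go to the lowest index).
\item Suppose that the draft $(x,D_1,\dots,D_n)$ carries in stage 1. If some agent $j$ objects and $y_j\in D_j$, then stage 2 begins with \df{standing outcome} $y_j$ and \df{sponsor} $j$. Otherwise the game ends with $x$.
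\item Consider a later stage, with standing outcome $a$ and sponsor $j$. An objection by $i$ is \df{valid} if $i\neq j$ and $y_i\in R_i(a)$.
\begin{enumerate}
\item If ``concede'' carries, the game ends with the outcome $y_j$ on the sponsor's current ballot.
\item If ``uphold'' carries and there is no valid objection, the game ends with $a$.
\item If ``uphold'' carries and $i$ makes a valid objection, the next stage begins with standing outcome $y_i$ and sponsor $i$. If there is no next stage, the game ends with $y_i$.
\end{enumerate}
\end{enumerate}
\end{definition}

Nobody reports a preference in the assembly. As in the multimatum, the arbitrator only has to inspect and measure sets.

\subsection{Subgame-perfect implementation of a compromise}

\begin{theorem}\label{th:main}
For every $n\geq 2$, the compromise correspondence $C$ is implementable on the set of all profiles. It is implemented by the multimatum if $n=2$, and by the assembly if $n\geq 3$.
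\end{theorem}

In \cite{EN}, regularity ensures that compromises are efficient and give both agents the same utility. Neither property holds in general. What replaces them for $n=2$ is a consequence of connectedness: in any menu of measure at least $v$, one of the chooser's favorite outcomes gives the other agent at most $v$ (Lemma~\ref{lem:tie}).

For $n\geq 3$, a compromise is sustained by the draft with menus $D_i=\{u_i\leq v\}$, under which nobody gains from a replacement. Conversely, a draft of level $t$ lets each agent secure $t$. If $t<v$, each agent can do more. He can sponsor an outcome that the others cannot uphold in equilibrium, and so obtain an ideal outcome.

\subsection{Simpler mechanisms do not suffice}

\begin{theorem}\label{th:stages}
The least number of stages in a mechanism that implements $C$ is two if $n=2$, and three if $n\geq 3$.
\end{theorem}

\begin{theorem}\label{th:PI}
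Let $n\geq 3$ and $\varepsilon>0$. Consider a mechanism with perfect information that has an equilibrium at every profile. There is a profile $u$ with
\[
v(u)>1-\frac1n-\varepsilon
\]
at which every equilibrium outcome $z$ satisfies $\min_i u_i(z)\leq 1/n$.
\end{theorem}

By Theorems~\ref{th:main} and~\ref{th:PI}, the compromise can be implemented with perfect information if and only if $n=2$. For $n\geq 3$ the same negative conclusion holds for every non-empty-valued selection from $C$, and the worst-case loss to the worst-off agent is at least $1-2/n$.

\subsection{The remaining assumptions}

Two assumptions inherited from \cite{EN} cannot simply be deleted, whatever the mechanism.

\begin{example}[Thin indifference curves]
Let $X=[0,1]$ with Lebesgue measure. Agent 1 prefers higher outcomes and all others prefer lower ones, so the compromise is $1/2$. An equilibrium with this outcome remains an equilibrium if agents $2,\dots,n$ become completely indifferent. The only compromise is then $1$. So $C$ is not implementable, for any $n$, once complete indifference is admitted.
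\end{example}

\begin{example}[Connectedness]
Let $n=2$ and $X=[0,1]\cup[2,3]$ with the uniform measure. Agent 1 prefers higher outcomes and Agent 2 lower ones. The points $1$ and $2$ are both compromises, and the agents rank them strictly. In a strictly competitive game, the players are indifferent between all Nash equilibrium outcomes. So no mechanism yields both points.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Spatial voting}\label{sec:spatial}

Let $X=[0,1]$ with Lebesgue measure. The agents have Euclidean preferences with ideal points $p_1\leq\dots\leq p_n$, where $p_1<p_n$. Then $1-u_i(x)$ equals $\min\{2(x-p_i),x\}$ for $x\geq p_i$, and $\min\{2(p_i-x),1-x\}$ for $x\leq p_i$. Hence the compromise is the unique point of $[p_1,p_n]$ at which
\[
\min\{2(x-p_1),\,x\}=\min\{2(p_n-x),\,1-x\}.
\]
Only the two extreme agents matter, and the arbitrator need not know who they are. If $p_1=0$ and $p_2=\dots=p_n=1$, the equilibrium outcome is $1/2$, however large the majority.

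\subsection{Facility location and efficiency}

Three agents locate a facility in $X=[0,1]^2$, with Lebesgue measure. Their utilities are $u_1(x)=x_1$, $u_2(x)=1-x_1$ and $u_3(x)=x_2$. The compromises form the segment $\{1/2\}\times[1/2,1]$, and only $(1/2,1)$ among them is Pareto optimal. An arbitrator may therefore want to select among compromises. One more stage and more detailed drafts make this possible.

\begin{proposition}\label{prop:refine}
Let $n\geq 3$. Suppose that, for every profile $u$,
\begin{enumerate}
\item $\emptyset\neq f(u)\subseteq C(u)$, and
\item if $x\in f(u)$ and $u_i(z)\geq u_i(x)$ for all $i$, then $z\in f(u)$.
\end{enumerate}
Then $f$ is implemented by a mechanism with four stages.
\end{proposition}

The proposition applies to the set of Pareto optimal compromises. It also applies to the \df{leximin} rule, which maximizes the lowest canonical utility, then the second lowest, and so on. Both are non-empty-valued by compactness and continuity.

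\section{Discussion}\label{sec:disc}

\subsection{Subgame-perfect implementation}

The assembly borrows its enforcement devices from the general theory. Rule (1) is the integer game of \cite{Maskin}. Exposing a false announcement through a sequence of agents and outcomes is the idea of \cite{MR} and \cite{AS}, and the motion to concede plays the part of the flags in the mechanism of Abreu and Sen. What is specific to the compromise is that a cover by menus of equal measure can replace the announcement of a profile, and that it gives every agent a test sequence of length at most three.

The standard sufficient conditions do not yield Theorem~\ref{th:main}. That of \cite{AS} includes no veto power, which the last example in Section~\ref{sec:spatial} violates. The three-stage mechanisms of \cite{MR} are designed for economic environments with a private good. \cite{Vart} characterizes the implementable rules for $n\geq 3$ by conditions that have to be checked rule by rule. I know of no earlier verification of them for the compromise, and the proof below does not use them. \cite{GK} implement a lexicographic maxmin solution in the different setting of cardinal bargaining problems.

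\subsection{Comparison with the finite setting}

With finitely many alternatives, the compromise is known as fallback bargaining or the unanimity compromise \citep{HS,BK}. \cite{Anbarci} and \cite{BC} give procedures for two agents. The two-stage mechanism in the proof of Theorem~\ref{th:stages} is a continuous version of the shortlisting contest of \cite{BC}.

\subsection{Veto power}

The proof of Theorem~\ref{th:PI} rests on the fact that the sets which different agents can veto cannot cover the outcome space. This is familiar from \cite{Moulin} and \cite{MP}. The argument does not reach the assembly because, under simultaneous moves, agents with identical preferences need not behave as one player.

\section{Conclusion}\label{sec:conc}

The compromise can be fully implemented for any number of agents and at every admissible profile. There is nonetheless a real divide between two agents and three. Two agents can compromise by moving in turn. Three or more need simultaneous moves and three stages.

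The assembly is less natural than the multimatum, and its integer game is open to the criticism of \cite{Jackson}. Theorem~\ref{th:PI} shows that no finite-horizon protocol of alternating offers can take its place. I do not know whether some such protocol has a worst-case loss of exactly $1-2/n$, and I have not studied mixed strategies.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

A continuous preference on a separable metric space has a continuous utility representation \citep{Debreu}. So the admissible preferences are those represented by continuous functions with null level sets. The continuity and representation claims in the next lemma also appear in \cite{EN}.

\begin{lemma}\label{lem:canon}
Let $r:X\to\mathbf R$ be continuous with null level sets, and let $u_i(x)=\nu(\{r\leq r(x)\})$. Then $u_i$ is continuous, represents the same preference as $r$, maps $X$ onto $[0,1]$, and is uniformly distributed. Moreover,
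\begin{equation}\label{eq:menu}
\max_{A}u_i\geq\nu(A)\quad\text{for every non-empty closed } A\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
The range of $r$ is a compact interval $[\alpha,\beta]$. Let $F(s)=\nu(\{r\leq s\})$. Since level sets are null, $F$ is continuous and $F(\alpha)=0$. If $\alpha\leq s<s'\leq\beta$, then $\{s<r<s'\}$ is non-empty and open, so $F(s)<F(s')$. Thus $F$ is an increasing homeomorphism of $[\alpha,\beta]$ onto $[0,1]$. We have $u_i=F\circ r$ and $\nu(\{u_i\leq t\})=F(F^{-1}(t))=t$. Finally, \eqref{eq:menu} follows from $A\subseteq\{u_i\leq\max_A u_i\}$.
\end{proof}

\begin{lemma}\label{lem:tie}
Let $n=2$ and $\{i,j\}=\{1,2\}$. If $A$ is closed and $\nu(A)\geq v$, then some maximizer $p$ of $u_i$ on $A$ satisfies $u_j(p)\leq v$.
\end{lemma}

\begin{proof}
The claim is trivial if $v=1$, so let $0<v<1$. By the definition of $v$, we have $u_j\leq v$ on $\{u_i>v\}$. If $\max_A u_i>v$, any maximizer will therefore do.

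Otherwise $A\subseteq\{u_i\leq v\}$, and both sets have measure $v$. The open set $\{u_i<v\}\setminus A$ is then null, hence empty. Let $E_-$ and $E_+$ be the closures of $\{u_i<v\}$ and $\{u_i>v\}$. Both are non-empty, and $E_-\subseteq A$. They cover $X$, because the complement of their union is an open subset of the null set $\{u_i=v\}$. As $X$ is connected, there is $p\in E_-\cap E_+$. Then $p\in A$, and by continuity $u_i(p)=v$ and $u_j(p)\leq v$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for two agents}

Fix $x^*\in C(u)$. For $0\leq t<v$, put
\[
B_i(t)=\{x^*\}\cup\{u_i\leq t\}.
\]
This set is closed and has measure $t$, and $x^*$ is its unique best element for $i$. Menus of this kind are used by \cite{EN}.

\medskip\noindent\textbf{Every equilibrium outcome is a compromise.}
Consider an equilibrium with outcome $z$, in which Agent 1 offers $A_1$. If $\nu(A_1)\geq v$, Agent 2 can obtain at least $v$ from $A_1$, by \eqref{eq:menu}. If $\nu(A_1)<v$, he can counter with $B_1(\nu(A_1))$ and obtain $x^*$. Hence $u_2(z)\geq v$.

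Now let $t<v$ and suppose that Agent 1 offers $B_2(t)$. If Agent 2 picks from this menu, he picks $x^*$. If he counters, Agent 1 obtains at least $t$, by \eqref{eq:menu}. So $u_1(z)\geq t$ for all $t<v$, and $z\in C(u)$.

\medskip\noindent\textbf{The compromise $x^*$ is an equilibrium outcome.}
Agent 1 offers $L_2(x^*)$, and Agent 2 picks $x^*$. Any counteroffer to this menu has measure at least $u_2(x^*)\geq v$. From it, Agent 1 picks a best element with $u_2\leq v$, which exists by Lemma~\ref{lem:tie}. These choices form an equilibrium of the subgame that follows $L_2(x^*)$.

Consider any other offer $A_1$. Put $t=\nu(A_1)$ and
\[
Y=A_1\cup\{u_1\geq t\}.
\]
Among the maximizers of $u_2$ on the compact set $Y$, let $y$ minimize $u_1$. If $y\in A_1$, Agent 2 picks $y$. Otherwise he counters with $L_1(y)$, which has measure $u_1(y)\geq t$, and Agent 1 picks $y$ from it. From every other counteroffer Agent 1 picks some best element. By \eqref{eq:menu}, each action of Agent 2 leads to an outcome in $Y$. So this is an equilibrium of the subgame, with outcome $y$.

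It remains to check that $u_1(y)\leq u_1(x^*)$. If $u_2(y)>v$, then $u_1(y)\leq v\leq u_1(x^*)$. If $u_2(y)\leq v$, then $t\leq\max_{A_1}u_2\leq v$, so $x^*\in Y$. Since $u_2(x^*)\geq v$, the point $x^*$ also maximizes $u_2$ on $Y$, and the choice of $y$ gives $u_1(y)\leq u_1(x^*)$. \qed

\subsection{Proof of Theorem~\ref{th:main} for three or more agents}

Lemmas~\ref{lem:exist}--\ref{lem:reach} will also be used for Proposition~\ref{prop:refine}, so they are proved for a slightly more general assembly. It has $K\geq 3$ stages, and rule (3) governs stages $2,\dots,K$. Each draft specifies an outcome $x$, closed menus $D_i$ of equal measure that cover $X$, and sets $R_i(a)\subseteq X$, which need not be given by \eqref{eq:R}. The true profile $u$ is fixed.

\begin{lemma}\label{lem:exist}
Suppose that a draft $d$ with outcome $x$ satisfies $D_i\subseteq L_i(x)$ and $R_i(a)\subseteq L_i(a)$ for all $i$ and $a$. Then $x$ is an equilibrium outcome.
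\end{lemma}

\begin{proof}
Let every agent always name the integer $0$ and an outcome that is ideal for him. In stage 1 all vote for $d$. At a later history, all vote ``uphold'' if the draft that carried was $d$, and all vote ``concede'' otherwise. The outcome is $x$. No single agent can prevent the prescribed motion from carrying.

Where all concede, the sponsor obtains an ideal outcome and nobody else can affect the result. Where all uphold $a$, the sponsor cannot affect the result. Another agent $i$ can change it only by a valid objection with some $b\in R_i(a)$. The result is then $b$, because either the game ends or $i$ becomes the sponsor and the others uphold $b$. He does not gain, as $b\in L_i(a)$. In the same way, an agent $j$ who deviates from stage 1 onward obtains $x$ or an element of $D_j\subseteq L_j(x)$.
\end{proof}

\begin{lemma}\label{lem:stage}
Fix an equilibrium and a non-terminal history $h$. Let $z$ be the outcome of equilibrium play from $h$.
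\begin{enumerate}
\item If $z$ is not ideal for $i$, then at $h$ all agents other than $i$ vote for the same motion.
\item Suppose that $h$ has standing outcome $a$ and sponsor $j$, and that $z$ is not ideal for $j$. Then $z=a$. Moreover, if $i\neq j$ and $u_i(a)<1$, then all agents other than $i$ vote ``uphold'' at $h$.
\item If $h$ has standing outcome $a$ and sponsor $j$, then $u_j(z)\geq u_j(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If they do not, then no motion carries when $i$ objects. By also naming the highest integer and an ideal outcome, he obtains that outcome.

(2) By (1), the agents other than $j$ vote for the same motion, which carries. It is not ``concede,'' since $j$ could then obtain an ideal outcome. So it is ``uphold.'' Only $j$ can be objecting, and his objection is not valid. Hence $z=a$. If $i\neq j$ and $u_i(a)<1$, then by (1) the agents other than $i$ vote alike. As $n\geq 3$, one of them differs from $j$, and so they all vote ``uphold.''

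(3) By (2), either $u_j(z)=1$ or $z=a$.
\end{proof}

A \df{challenge} by $j$ to a draft is a sequence $(a_1,j_1),\dots,(a_m,j_m)$ of outcomes and agents, with $2\leq m\leq K$, such that
\begin{itemize}
\item $j_1=j$ and $a_1\in D_j$;
\item $j_s\neq j_{s-1}$, $a_s\in R_{j_s}(a_{s-1})$ and $u_{j_s}(a_{s-1})<1$ for $s=2,\dots,m$;
\item $u_{j_m}(a_m)>u_{j_m}(a_{m-1})$.
\end{itemize}

\begin{lemma}\label{lem:challenge}
Suppose that the outcome $z$ of an equilibrium is not ideal for $j$. Then in stage 1 the other agents all vote for the same draft, $u_j(z)$ is at least the level of that draft, and $j$ has no challenge to it.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:stage}(1). By objecting, $j$ can therefore become the sponsor of any element of $D_j$. The second claim follows from Lemma~\ref{lem:stage}(3) and \eqref{eq:menu}.

Suppose that $j$ has a challenge. I prove the following by downward induction on $s=m,\dots,2$: from every history at stage $s$ with this draft, standing outcome $a_{s-1}$ and sponsor $j_{s-1}$, equilibrium play yields an outcome that is ideal for $j_{s-1}$.

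Assume that the statement fails at some such history. By Lemma~\ref{lem:stage}(2), the outcome is $a_{s-1}$ and all agents other than $j_s$ uphold. Let $j_s$ object with $a_s$, which is valid. If $s=m$, he obtains a utility of at least $u_{j_m}(a_m)>u_{j_m}(a_{m-1})$. This is immediate if $m=K$, and follows from Lemma~\ref{lem:stage}(3) if $m<K$. If $s<m$, he obtains $1>u_{j_s}(a_{s-1})$, by the induction hypothesis. In both cases the deviation is profitable, a contradiction.

The case $s=2$ shows that $j$ obtains an ideal outcome by objecting with $a_1$ in stage 1. This contradicts $u_j(z)<1$.
\end{proof}

The next lemma uses the two defining properties of the menus.

\begin{lemma}\label{lem:reach}
Fix a draft, an agent $j$, and a Borel set $P$ with $\nu(P)>0$. There is $b\in P$, ideal for nobody, for which one of the following holds:
\begin{enumerate}
\item $b\in D_j$;
\item $b\in D_l$ for some $l\neq j$, and there is $a\in D_j\setminus D_l$ with $u_l(a)<1$.
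\end{enumerate}
\end{lemma}

\begin{proof}
The outcomes that are ideal for someone form a null set; remove them from $P$. If $P$ meets $D_j$, we have (1). Otherwise, since the menus cover $X$, there is $l\neq j$ with $\nu(P\cap D_l)>0$. Since the menus have equal measure,
\[
\nu(D_j\setminus D_l)=\nu(D_l\setminus D_j)\geq\nu(P\cap D_l)>0.
\]
Take any $b\in P\cap D_l$ and any $a\in D_j\setminus D_l$ outside the null set $\{u_l=1\}$.
\end{proof}

\noindent\textbf{Completion of the proof.}
Let $K=3$, and let $R_i$ be given by \eqref{eq:R}. Fix $x^*\in C(u)$.

The outcome $x^*$ and the menus $D_i=\{u_i\leq v\}$ form a draft with $D_i\subseteq L_i(x^*)$. If $b\in R_i(a)$, then $u_i(b)\leq v<u_i(a)$. By Lemma~\ref{lem:exist}, $x^*$ is an equilibrium outcome.

Conversely, let $z$ be an equilibrium outcome, and suppose that $u_j(z)<v$ for some $j$. By Lemma~\ref{lem:challenge}, the other agents vote for a draft $(x,D_1,\dots,D_n)$ of level $t\leq u_j(z)<v$. Choose $k$ with $x^*\in D_k$, and put
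\[
P=\{u_k<v\}\setminus D_k.
\]
Then $\nu(P)\geq v-t>0$. Every $b\in P$ satisfies $x^*\in R_k(b)$ and $u_k(b)<u_k(x^*)$.

Apply Lemma~\ref{lem:reach}. In case (1) we have $b\in D_j\setminus D_k$, so $k\neq j$, and $(b,j),(x^*,k)$ is a challenge. In case (2) we have $b\in D_l\setminus D_k$, so $k\neq l$. Also $b\in R_l(a)$, and $(a,j),(b,l),(x^*,k)$ is a challenge. Either case contradicts Lemma~\ref{lem:challenge}. Hence $z\in C(u)$. \qed

\subsection{Proof of Theorem~\ref{th:stages}}

Here and in the next proof, $g:X\to[0,1]$ is the canonical utility of some fixed admissible preference. If $r:[0,1]\to\mathbf R$ is continuous and piecewise linear with no flat piece, then $r\circ g$ represents an admissible preference. By Lemma~\ref{lem:canon}, its canonical utility at $x$ is the length of $\{s\in[0,1]:r(s)\leq r(g(x))\}$.

\medskip\noindent\textbf{Two stages suffice for two agents.}
The agents simultaneously offer non-empty closed menus. The menu of larger measure prevails, with ties going to Agent 1's menu. The agent who did not offer it picks the outcome from it.

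Fix $x^*\in C(u)$, let $\{i,j\}=\{1,2\}$, and let $t<v$. If $i$ offers $B_j(t)$, then either $j$ picks $x^*$, or $i$ picks from a menu of measure at least $t$. So every equilibrium gives each agent at least $v$.

To sustain $x^*$, let each agent $i$ offer $L_j(x^*)$. An agent $j$ who picks from $L_j(x^*)$ takes $x^*$. From any other menu he takes a best element, chosen so that $u_i\leq v$ if the menu has measure at least $v$ (Lemma~\ref{lem:tie}). The outcome is $x^*$. Suppose that $i$ deviates. If $j$'s offer prevails, $i$ picks from $L_i(x^*)$ and does not gain. If his own offer prevails, it has measure at least $u_i(x^*)\geq v$, and he obtains either $x^*$ or a utility of at most $v$.

\medskip\noindent\textbf{One stage does not suffice for two agents.}
This is the failure of Maskin monotonicity noted by \cite{EN}. Let $g(x)=1/2$. Then $x$ is a compromise at the profile $(1-g,\,g)$. A Nash equilibrium with outcome $x$ remains one at $(1-g,\,1-|2g-1|)$, where Agent 1 is unchanged and $x$ is ideal for Agent 2. But there $x$ gives Agent 1 only $1/2$, while any point with $g=1/3$ gives both agents $2/3$.

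\medskip\noindent\textbf{Two stages do not suffice for $n\geq 3$.}
Define four functions on $[0,1]$ by linear interpolation of the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|rrrrrrrr|l}
\toprule
$s$ & $0$ & $\frac18$ & $\frac14$ & $\frac38$ & $\frac12$ & $\frac58$ & $\frac34$ & $1$ & positive exactly on\\
\midrule
$r_1$ & $0$ & $-1$ & $0$ & $1$ & $2$ & $1$ & $0$ & $-1$ & $(\frac14,\frac34)$\\
$r_2$ & $4$ & $3$ & $2$ & $1$ & $0$ & $-1$ & $-2$ & $-4$ & $[0,\frac12)$\\
$r_2'$ & $4$ & $3$ & $2$ & $-1$ & $0$ & $1$ & $-2$ & $-4$ & $[0,\frac13)\cup(\frac12,\frac23)$\\
$r_3$ & $2$ & $1$ & $0$ & $-1$ & $0$ & $1$ & $0$ & $-1$ & $[0,\frac14)\cup(\frac12,\frac34)$\\
\bottomrule
\end{tabular}
\end{center}
At the profile $u$, Agents 1 and 2 have the preferences $r_1\circ g$ and $r_2\circ g$, and all others have $r_3\circ g$. The profile $u'$ differs only in that Agent 2 has $r_2'\circ g$. Each function is positive on a set of length $1/2$. So the associated canonical utility is above, equal to, or below $1/2$ according as the function is positive, zero, or negative.

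Let $g(x)=0$. At both profiles, $x$ gives Agent 1 a utility of $1/2$ and is ideal for everyone else. The functions $r_1,r_2,r_3$ are nowhere all positive, so $x\in C(u)$. The functions $r_1,r_2',r_3$ are all positive at $5/8$, so $x\notin C(u')$.

The set $L_1(x)$ consists of the outcomes $a$ with $g(a)\notin(1/4,3/4)$. The functions $r_2$ and $r_2'$ agree outside $(1/4,3/4)$, where their absolute value is at least $2$. Inside that interval, both have absolute value less than $2$. Therefore,
\begin{equation}\label{eq:same}
\text{at each } a\in L_1(x),\text{ all lower contour sets are the same under } u\text{ and }u'.
\end{equation}

Suppose that a mechanism with two stages implements $C$. Let $\sigma$ be an equilibrium at $u$ with outcome $x$, and let $\sigma'$ be any equilibrium at $u'$. Define a strategy profile $\tau$ as follows. In stage 1 it agrees with $\sigma$. In stage 2 it agrees with $\sigma$ if none of the agents $2,\dots,n$ has deviated, and with $\sigma'$ otherwise.

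After any first-stage action of Agent 1, with the others following $\sigma$, play according to $\sigma$ yields an outcome in $L_1(x)$. By \eqref{eq:same}, the second-stage actions at such a history still form a Nash equilibrium at $u'$. Thus $\tau$ induces a Nash equilibrium at $u'$ in every second-stage subgame, and Agent 1 cannot gain by deviating in stage 1. Nor can the others, for whom $x$ is ideal. So $x$ is an equilibrium outcome at $u'$, a contradiction.

Three stages suffice by Theorem~\ref{th:main}. \qed

\subsection{Proof of Theorem~\ref{th:PI}}

\begin{lemma}\label{lem:team}
Let $\sigma$ be an equilibrium of a mechanism with perfect information, and let $S$ be a set of agents who have the same utility function $c$. No joint deviation by $S$ raises $c$.
\end{lemma}

\begin{proof}
Let $\tau$ agree with $\sigma$ outside $S$. Write $c(\tau,h)$ for the utility of the outcome of $\tau$ from the history $h$. I show that $c(\tau,h)\leq c(\sigma,h)$, by induction on the number of stages that remain. Equality holds at terminal histories. At any other $h$, let $h'$ be the history that follows the move prescribed by $\tau$. Then $c(\tau,h)=c(\tau,h')\leq c(\sigma,h')$. If the mover at $h$ is outside $S$, then $c(\sigma,h')=c(\sigma,h)$. If he is in $S$, then $c(\sigma,h')\leq c(\sigma,h)$ by subgame perfection.
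\end{proof}

For $i=1,\dots,n$, let $e_i$ be the canonical utility of $\left|g-\frac{2i-1}{2n}\right|$. Then
\[
\{e_i\leq 1/n\}=\{(i-1)/n\leq g\leq i/n\},
\]
and these $n$ sets cover $X$. Consider the profile in which $i$ has utility $e_i$ and all others have $1-e_i$. Let $\sigma^i$ be an equilibrium at this profile, with outcome $z^i$. By Lemma~\ref{lem:team}, whenever $i$ plays $\sigma^i_i$, the outcome satisfies $e_i\geq e_i(z^i)$, whatever the others do.

Let $y$ be the outcome of $(\sigma^1_1,\dots,\sigma^n_n)$, and fix $i$ with $e_i(y)\leq 1/n$. Then $e_i(z^i)\leq 1/n$. Since $\sigma^i_i$ is a best response to $\sigma^i_{-i}$,
\begin{equation}\label{eq:force}
\text{against }\sigma^i_{-i},\text{ every strategy of } i\text{ yields an outcome in }\{e_i\leq 1/n\}.
\end{equation}

Choose $0<\delta<\min\{\varepsilon,1-1/n\}$. Let $\psi$ interpolate linearly between
\[
\psi(0)=0,\qquad \psi(1/n)=1,\qquad \psi(1/n+\delta)=3,\qquad \psi(1)=2.
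\]
Let $u$ be the profile in which $i$ has the preference $\psi\circ e_i$ and all others have $1-e_i$. A point with $e_i=1/n+\delta$ is ideal for $i$ and gives the others $1-1/n-\delta$. Hence $v(u)>1-1/n-\varepsilon$.

Take any equilibrium at $u$, with outcome $z$. The agents other than $i$ could jointly switch to $\sigma^i_{-i}$. By \eqref{eq:force} and Lemma~\ref{lem:team}, $e_i(z)\leq 1/n$. As $\psi$ is increasing on $[0,1/n]$ and exceeds $\psi(1/n)$ on $(1/n,1]$, we get $u_i(z)=e_i(z)\leq 1/n$. \qed

\subsection{Proof of Proposition~\ref{prop:refine}}

Use the assembly with $K=4$ stages. A draft is now a pair $(x,w)$, where $w$ is a profile and $x\in f(w)$. Its menus and replacements are
\[
D_i=\{w_i\leq v(w)\},\qquad R_i(a)=\{w_i\leq w_i(a)\}.
\]
If $x\in f(u)$, Lemma~\ref{lem:exist} applied to the draft $(x,u)$ shows that $x$ is an equilibrium outcome.

Conversely, let $z$ be an equilibrium outcome at $u$. If $z$ is ideal for everyone, the two hypotheses on $f$ give $z\in f(u)$. Otherwise choose $j$ with $u_j(z)<1$. By Lemma~\ref{lem:challenge}, a draft $(x,w)$ carries, and $j$ has no challenge to it.

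I claim that $w=u$. Suppose that $w_k\neq u_k$. These continuous functions have the same integral, and $\nu$ has full support, so $P=\{u_k<w_k\}$ has positive measure. Take $b\in P$ from Lemma~\ref{lem:reach}. Start a sequence with $(b,j)$ in case (1), and with $(a,j),(b,l)$ in case (2). In the latter case $w_l(b)\leq v(w)<w_l(a)$, so $b\in R_l(a)$. If the last agent so far is $k$, append $(b,k')$ for some $k'\neq k$. This is allowed because $b\in R_{k'}(b)$ and $b$ is ideal for nobody. The closed set $R_k(b)$ has measure $w_k(b)$, so by \eqref{eq:menu} it contains a point $y$ with $u_k(y)\geq w_k(b)>u_k(b)$. Appending $(y,k)$ gives a challenge of length at most four, a contradiction.

Hence $x\in f(u)$. Let $i$ be any agent for whom $z$ is not ideal. By Lemma~\ref{lem:stage}(1), the others all vote for one draft, which must be $(x,u)$. He could obtain $x$ by voting for it too, so $u_i(z)\geq u_i(x)$. The same inequality is trivial when $z$ is ideal for $i$. The second hypothesis on $f$ now gives $z\in f(u)$. \qed

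\end{document}
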